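\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\barM}{\overline{M}}
\newcommand{\barH}{\overline{H}}
\newcommand{\barQ}{\overline{Q}}
\newcommand{\barPi}{\overline{\Pi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The ODE Method without Ergodicity\\ and the Stability Threshold of Q-Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a form of the ODE method for recursive algorithms that steer their own noise. It needs no ergodicity, no persistent excitation, and no continuity of the noise statistics in the parameter. There are three main results:
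\begin{description}
\item[(i)] If the updates lie in finitely many subspaces, and each averaged ODE is dissipative in the directions it excites, then the iterates are almost surely bounded.
\item[(ii)] Q-learning with linear function approximation, discount factor $\gamma$ and $\eps$-greedy exploration is bounded for every finite Markov decision process and every basis if and only if the probability $p$ of the greedy action satisfies $p\ge\gamma^2$. With Boltzmann exploration it is bounded at every temperature. This settles a stability question raised by Sutton and Barto.
\item[(iii)] For $p>\gamma^2$ and small constant gain, the estimated values obey a mean-square bound in which exploration acts by replacing $\gamma$ with $\gamma/\sqrt p$. The bound extends to deep ReLU networks.
\end{description}
The stability results hold in non-Markovian and adversarial environments. The main tool is a Lyapunov function adapted from $N$-body scattering theory.
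\end{abstract}

\section{Introduction}

A learning algorithm usually has a say in which data it sees next. This feedback is a basic difficulty when stochastic approximation is used in adaptive control and reinforcement learning. Many algorithms can be written as
\begin{equation}\label{e:lin}
X_{t+1}=[I-\alpha_tM_{t+1}]X_t+\alpha_tW_{t+1},
\end{equation}
where $X_t\in\R^k$, $\alpha_t$ is a gain, $M_{t+1}$ is a random matrix and $W_{t+1}$ is a disturbance. The recursion is linear only in appearance, because $M_{t+1}$ and $W_{t+1}$ may depend on the whole past, including $X_t$.

The example that motivates this paper is Q-learning \cite{watday}. An agent observes a state $\Phi_t\in\sX$, picks an action $U_t$ from a finite set $\sU$, and receives a reward $R_{t+1}$. It approximates the optimal discounted value by $Q^\theta(z,u)=\theta^T\psi(z,u)$, where $\psi$ is a vector of basis functions. Write $\barQ^\theta(z)=\max_uQ^\theta(z,u)$ and $\zeta_t=\psi(\Phi_t,U_t)$. With discount factor $\gamma\in(0,1)$, the algorithm is
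\begin{equation}\label{e:Q}
\begin{aligned}
\theta_{t+1}&=\theta_t+\alpha_tD_{t+1}\zeta_t,\\
D_{t+1}&=R_{t+1}+\gamma\barQ^{\theta_t}(\Phi_{t+1})-Q^{\theta_t}(\Phi_t,U_t).
\end{aligned}
\end{equation}
Two rules for choosing actions are standard. The \emph{Boltzmann} rule with temperature $\tau$ picks $u$ with probability proportional to $\exp(Q^{\theta_t}(\Phi_t,u)/\tau)$. The \emph{$\eps$-greedy} rule picks a uniformly random action with probability $\eps$, and otherwise a maximizer of $Q^{\theta_t}(\Phi_t,\cdot)$. A unique maximizer is then played with probability
\begin{equation}\label{e:p}
p=1-\eps+\eps/|\sU| .
\end{equation}

The usual route to stability is the \emph{ODE method} of Ljung \cite{lju}, which compares the recursion with its average over the noise. Borkar and Meyn \cite{bormey} showed that boundedness follows from asymptotic stability of the averaged ODE, rescaled at infinity. Huang, Kontoyiannis and Meyn \cite{hkm}, whose paper is our starting point, studied noise driven by a geometrically ergodic Markov chain. They asked what the averaged model reveals about the stochastic one, and for which gains it is stable. General theorems for Markov noise are given in \cite{bcdkm,liuchezha}. For controlled Markov noise, \cite{bor06} describes the limit points once boundedness is known.

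This theory does not reach \eqref{e:Q} under either standard rule. The $\eps$-greedy rule makes the noise statistics discontinuous in $\theta$. The Boltzmann rule stops exploring as $\theta$ grows. The chain then need not be uniformly ergodic, and the ODE at infinity may have nonzero equilibria.

The stability of \eqref{e:Q} has been studied for three decades. Baird \cite{bai} showed that it can diverge when the training data are chosen without regard to $\theta$. Sutton and Barto \cite[Section~11.2]{sutbar} suggest that $\eps$-greedy training may prevent this, and report that they know of neither a divergent example nor an analysis. For a fixed training policy, convergence is proved in \cite{melmeyrib,chen} under hypotheses that compare $\gamma^2$ times the second moment of the maximal value with the second moment of the sampled value. The same comparison is the source of the exponent $2$ in our threshold. Limit points under $\eps$-greedy sampling from stationary laws are studied in \cite{goptho}. The related algorithm SARSA is known to approach a bounded region if the policy is frozen during episodes \cite{gor}, or if the iterates are projected \cite{zha}.

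The closest earlier result is due to Meyn \cite{mey}. He replaces the $\eps$-greedy rule by a smooth ``tamed Gibbs'' rule, whose temperature grows with $\|\theta\|$, and proves boundedness under ergodicity assumptions for $\eps$ up to order $(1-\gamma)^2$. Mean-square rates for the same rule appear in \cite{liuxiezha}, and obstacles to convergence are described in \cite{mehmey}. These results do not cover the two standard rules, and they leave open how much exploration can be tolerated.

A separate, deterministic literature obtains boundedness with no excitation at all. It includes the perceptron cycling theorem \cite{blolev,har} and Meshulam's theorem on projections onto finitely many affine subspaces \cite{mes,bautun}. There every single step is well behaved. In \eqref{e:Q} a single step can expand the norm by a fixed factor, and stability appears only after averaging. To combine the two mechanisms we need a smooth Lyapunov function. We obtain one from a construction of Graf \cite{gra} in quantum scattering theory, in the convex form used by Derezi\'nski \cite{der}.

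\medskip

Three questions are addressed below.
\begin{description}
\item[(i)] \emph{What do the averaged ODEs say when the noise is controlled and need not be ergodic?} Suppose the updates lie in finitely many subspaces. If every averaged ODE decreases the Euclidean norm in the directions it excites, then the iterates are bounded under every control (Theorems~\ref{t:main} and~\ref{t:ode}).
\item[(ii)] \emph{For which $\eps$ is Q-learning stable?} It is stable for all finite models and all bases exactly when
\begin{equation}\label{e:threshold}
\eps\,\bigl(1-1/|\sU|\bigr)\le 1-\gamma^2,
\end{equation}
that is, when $p\ge\gamma^2$. Under the Boltzmann rule it is always stable (Theorems~\ref{t:Qstable} and~\ref{t:Qdiverge}).
\item[(iii)] \emph{How do exploration and the gain affect the size of the estimates?} Both enter a mean-square bound through one effective discount factor (Theorems~\ref{t:second} and~\ref{t:deep}).
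\end{description}
Stability here means boundedness. We do not claim convergence, which can fail \cite{gor,mehmey}. Also, our linear theory asks for a quadratic Lyapunov function common to all the ODEs, so it complements \cite{bormey,bcdkm,liuchezha} and does not contain them.

\section{Linear Theory}\label{s:linear}

This section treats \eqref{e:lin}. The initial condition $X_0$ is deterministic. Throughout the paper, except in Theorem~\ref{t:deep}, the gains $\alpha_t\in(0,1]$ are deterministic and nonincreasing. The norm $\|\cdot\|$ is Euclidean, and $s_+=\max(s,0)$.

The processes $\{M_t\}$ and $\{W_t\}$ are adapted to a filtration $\{\cF_t\}$. We impose two conditions, with constants $b<\infty$ and $\delta>0$.
\begin{description}
\item[(L1)] \emph{Finitely many subspaces.} There is an adapted process $\{\Pi_t\}$, taking values in a finite set $\cP$ of orthogonal projections of $\R^k$, such that
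\begin{gather*}
\Pi_{t+1}M_{t+1}=M_{t+1},\qquad \Pi_{t+1}W_{t+1}=W_{t+1},\\
\|M_{t+1}\|\le b,\qquad \|W_{t+1}\|\le b(1+\alpha_t\|X_t\|).
\end{gather*}
\item[(L2)] \emph{Poisson's inequality.} There are $\cF_t$-measurable random functions $H_t\colon\R^k\to\R$ with $H_t(0)=0$ and
\[
|H_t(x)-H_t(y)|\le b(\|x\|+\|y\|)\|x-y\|,
\]
such that, for each $x\in\R^k$ and $t\ge0$,
\begin{equation}\label{e:poisson}
\E\bigl[H_{t+1}(x)-2x^TM_{t+1}x+\delta\|\Pi_{t+1}x\|^2\mid\cF_t\bigr]\le H_t(x).
\end{equation}
\end{description}
By continuity, \eqref{e:poisson} remains valid when $x$ is a bounded $\cF_t$-measurable vector. Section~\ref{s:ode} shows that, for controlled Markov noise, (L2) is a condition on finitely many ODEs.

These conditions allow any direction to be neglected for arbitrarily long periods, or forever. The next condition rules this out. It is used only for supplementary conclusions.
\begin{description}
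\item[(PE)] \emph{Persistent excitation.} For some $T\ge1$ and $\kappa>0$, we have $\sum_{s=1}^{T}\E[\Pi_{t+s}\mid\cF_t]\ge\kappa I$ for all $t$.
\end{description}

\begin{theorem}\label{t:main}
Suppose that (L1) and (L2) hold. There is $r<\infty$, depending only on $b$, $\delta$ and $\cP$, such that:
\begin{description}
\item[(i)] If $\sum\alpha_t^2<\infty$, then for every $n\ge1$,
\[
\E\Bigl[\sup_{t\ge0}\|X_t\|^n\Bigr]\le b_n(1+\|X_0\|)^n ,
\]
where $b_n<\infty$ depends only on $n$, $b$, $\delta$, $\cP$ and the gains. Moreover, $\sum_t\alpha_t\E[(\|\Pi_{t+1}X_t\|-r)_+^2]<\infty$.
\item[(ii)] If $\sum\alpha_t^2<\infty$, $\sum\alpha_t=\infty$ and (PE) holds, then
\[
\limsup_{t\to\infty}\|X_t\|^2\le(1+3T/\kappa)\,r^2\quad\text{a.s.}
\]
\item[(iii)] If (PE) holds, there are $\alpha_*>0$ and $b_*<\infty$, independent of $X_0$, such that $\limsup_t\E[\|X_t\|^2]\le b_*$ for every constant gain $\alpha_t\equiv\alpha<\alpha_*$.
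\end{description}
\end{theorem}

\subsection{Some convex geometry}

The function $\|x\|^2$ cannot be used to prove (i). However large $x$ is, the vector $\Pi x$ may be small but nonzero, and then the disturbance outweighs the dissipation. The remedy is to replace $x$ by a nearby vector $y$ for which every $\Pi y$ is either zero or large. The following lemma does this smoothly. Its construction is that of \cite{gra,der}, and we give a full proof of the properties we need.

For a subspace $L\subset\R^k$, let $x_L$ denote the orthogonal projection of $x$ onto $L$.

\begin{lemma}\label{t:graf}
Let $\cP$ be a finite set of orthogonal projections, and let $K>0$. There exist a finite family $\cL$ of subspaces, a constant $r$, a smooth function $V\colon\R^k\to\R$ with bounded Hessian, and Lipschitz functions $w_L\ge0$ with $\sum_{L\in\cL}w_L\equiv1$, such that:
\begin{description}
\item[(i)] $\|x\|^2\le V(x)\le\|x\|^2+r^2$ and $\nabla V(x)=2\sum_Lw_L(x)\,x_L$.
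\item[(ii)] If $w_L(x)>0$, then $\|x-x_L\|\le r$, and for each $\Pi\in\cP$,
\begin{equation}\label{e:gap}
\text{either}\quad\Pi x_L=0\quad\text{or}\quad\|\Pi x_L\|\ge K(1+\|x-x_L\|).
\end{equation}
\end{description}
\end{lemma}

\begin{proof}
Choose an orthonormal basis for the range of each $\Pi\in\cP$, and let $A$ be the union of these bases. Let $\cL$ consist of the orthogonal complements of all subsets of $A$. In particular $\R^k\in\cL$. Let $\sigma>0$ be a lower bound for all the nonzero numbers $\|\phi_L\|$, $\phi\in A$, $L\in\cL$. Define
\[
\rho_0=0,\qquad\rho_{j+1}=\rho_j+1+\frac{K^2}{\sigma^2}\Bigl(1+\sqrt{\rho_j+1}\Bigr)^2,\qquad r^2=\rho_k+1,
\]
and put $\omega_L(x)=\|x_L\|^2+\rho_{\operatorname{codim}L}$.

Let $\{\eta_L\}$ be independent variables with a smooth density supported in $[0,1]$. Define the smoothed maximum
\[
\Psi(\omega)=\E\Bigl[\max_{L\in\cL}(\omega_L+\eta_L)\Bigr],\qquad\omega\in\R^{\cL}.
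\]
It is a mollified Lipschitz function, so it is smooth and has bounded second derivatives. The derivative $\partial_L\Psi(\omega)$ is the probability that $L$ attains the maximum. Set
\[
V(x)=\Psi(\omega(x)),\qquad w_L(x)=\partial_L\Psi(\omega(x)).
\]
Then $w_L\ge0$ and $\sum_Lw_L=1$. Part (i) follows from the chain rule and the bounds $\max_L\omega_L\le\Psi(\omega)\le\max_L\omega_L+1$.

For (ii), suppose that $w_L(x)>0$ and that $L$ has codimension $j$. Then $\omega_L(x)\ge\omega_{L'}(x)-1$ for every $L'\in\cL$. The choice $L'=\R^k$ gives
\begin{equation}\label{e:near}
\|x-x_L\|^2\le\rho_j+1\le r^2 .
\end{equation}
If $\Pi x_L\ne0$, then $\phi^Tx_L\neq0$ for some $\phi\in A$ in the range of $\Pi$, and so $\phi_L\ne0$. The subspace $L'=L\cap\phi^\perp\in\cL$ is the orthogonal complement of $\phi_L$ within $L$, and has codimension $j+1$. Hence
\[
\frac{(\phi^Tx_L)^2}{\|\phi_L\|^2}=\|x_L\|^2-\|x_{L'}\|^2\ge\rho_{j+1}-\rho_j-1 .
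\]
It follows that $\|\Pi x_L\|\ge|\phi^Tx_L|\ge K(1+\sqrt{\rho_j+1})$. Together with \eqref{e:near}, this gives \eqref{e:gap}.

It remains to bound the derivatives. Adding the same constant to all coordinates of $\omega$ leaves $\partial_L\Psi$ unchanged, so $\sum_{L'}\partial_{L'}\partial_L\Psi=0$. Therefore
\[
\nabla w_L(x)=2\sum_{L'}\partial_{L'}\partial_L\Psi(\omega(x))\,(x_{L'}-x).
\]
If $w_{L'}(x)=0$, the nonnegative function $\partial_{L'}\Psi$ has a minimum at $\omega(x)$, and the term for $L'$ vanishes. The other terms are bounded, by \eqref{e:near}. So $w_L$ is Lipschitz. Finally, since $\sum_L\nabla w_L=0$,
\[
\nabla^2V(x)\,h=2\sum_Lw_L(x)h_L+2\sum_L(\nabla w_L(x)^Th)(x_L-x),\qquad h\in\R^k.
\]
Here $\nabla w_L(x)=0$ whenever $w_L(x)=0$, so \eqref{e:near} shows that the Hessian is bounded.
\end{proof}

\subsection{A drift inequality}

We add to $V$ a small correction built from $H_t$, following the perturbed Lyapunov function technique \cite{kus}.

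\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Lemma~\ref{t:graf} with $K=4b/\delta$. The letter $C$ denotes constants that depend only on $b$, $\delta$ and $\cP$, and in (ii) and (iii) also on $T$ and $\kappa$. By (L1),
\begin{equation}\label{e:step}
\|X_{t+1}-X_t\|\le2b\alpha_t(1+\|X_t\|).
\end{equation}
In particular, each $X_t$ is a bounded random variable.

\emph{The correction.} Define $\barH_t(x)=\sum_Lw_L(x)H_t(x_L)$. Then $|\barH_t(x)|\le b\|x\|^2$, and we claim that
\begin{equation}\label{e:Hlip}
|\barH_t(x')-\barH_t(x)|\le C(\|x\|+\|x'\|)\|x'-x\| .
\end{equation}
The difference equals
\[
\sum_Lw_L(x')[H_t(x'_L)-H_t(x_L)]+\sum_L[w_L(x')-w_L(x)][H_t(x_L)-H_t(x)].
\]
The first sum obeys the claimed bound by (L2). In a nonzero term of the second sum, $w_L(x)$ or $w_L(x')$ is positive, so $\|x-x_L\|\le r+\|x'-x\|$. That term is at most
\[
\min(1,C\|x'-x\|)\cdot2b\|x\|\,(r+\|x'-x\|)
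\]
in absolute value, and \eqref{e:Hlip} follows.

\emph{The drift.} Let $t_0$ be the first time at which $b\alpha_t\le1/2$. In (iii) we take $\alpha_*\le1/(2b)$, so that $t_0=0$. For $t\ge t_0$ set
\[
Y_t=1+V(X_t)+\alpha_t\barH_t(X_t),\qquad\beta_t=\alpha_t^2+\alpha_t-\alpha_{t+1}.
\]
Then
\begin{equation}\label{e:Y}
1+\tfrac12\|X_t\|^2\le Y_t\le1+r^2+\tfrac32\|X_t\|^2 .
\end{equation}
Write $y_L=(X_t)_L$. Taylor's formula for $V$, with \eqref{e:step} and \eqref{e:Hlip}, gives
\begin{align*}
Y_{t+1}-Y_t\le C\beta_tY_t+\alpha_t\sum_Lw_L(X_t)\Bigl\{&H_{t+1}(y_L)-H_t(y_L)-2y_L^TM_{t+1}y_L\\
&+2y_L^T\bigl[W_{t+1}-M_{t+1}(X_t-y_L)\bigr]\Bigr\}.
\end{align*}
The vector in square brackets lies in the range of $\Pi_{t+1}$. If $w_L(X_t)>0$, then (L1) and \eqref{e:gap} bound the last term in braces by
\[
2b\|\Pi_{t+1}y_L\|\bigl(1+\|X_t-y_L\|\bigr)+2b\alpha_t\|X_t\|^2\le\frac\delta2\|\Pi_{t+1}y_L\|^2+2b\alpha_t\|X_t\|^2 .
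\]
So the dissipation absorbs the disturbance, and no error of first order in $\alpha_t$ is left.

Now apply \eqref{e:poisson} at each $y_L$. Put $e_t=(\|\Pi_{t+1}X_t\|-r)_+$, and note that $\|\Pi_{t+1}y_L\|\ge e_t$ whenever $w_L(X_t)>0$. We obtain
\begin{equation}\label{e:drift}
\E[Y_{t+1}\mid\cF_t]\le(1+C\beta_t)Y_t-\frac\delta2\alpha_t\E[e_t^2\mid\cF_t].
\end{equation}

\emph{Proof of (i).} Here $\sum\beta_t<\infty$. From \eqref{e:step} we have $|Y_{t+1}-Y_t|\le C\alpha_tY_t$. For each integer $n\ge1$, the binomial formula gives
\[
Y_{t+1}^n\le Y_t^n+nY_t^{n-1}(Y_{t+1}-Y_t)+C_n\alpha_t^2Y_t^n .
\]
By \eqref{e:drift}, and after enlarging $C_n$, the process $Y_t^n/\prod_{s=t_0}^{t-1}(1+C_n\beta_s)$ is a nonnegative supermartingale. The infinite product converges. Thus $Y_t$ converges a.s., $\sup_t\E[Y_t^n]<\infty$, and the maximal inequality gives
\[
\Prob\Bigl\{\sup_{t\ge t_0}Y_t>\lambda\Bigr\}\le\lambda^{-n}\,\E[Y_{t_0}^n]\prod_{s\ge t_0}(1+C_n\beta_s),\qquad\lambda>0 .
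\]
By \eqref{e:step}, both $Y_{t_0}$ and $\max_{t\le t_0}\|X_t\|^2$ are at most a constant times $(1+\|X_0\|)^2$. Since $n$ is arbitrary, integrating the tail bound gives the moment bounds. Taking expectations in \eqref{e:drift} and summing gives $\sum\alpha_t\E[e_t^2]<\infty$.

\emph{Proof of (ii).} For $0\le s<T$ we have
\[
\|\Pi_{t+s+1}X_t\|\le r+e_{t+s}+\|X_{t+s}-X_t\| .
\]
Square this, sum over $s$, and use (PE) and \eqref{e:step}:
\begin{equation}\label{e:PE}
\kappa\|X_t\|^2\le3Tr^2+3\sum_{s=0}^{T-1}\E[e_{t+s}^2\mid\cF_t]+C\alpha_t^2Y_t .
\end{equation}
The gains are nonincreasing, so (i) yields
\[
\sum_t\alpha_{t+T}\,\E\bigl[(\kappa\|X_t\|^2-3Tr^2)_+\bigr]<\infty .
\]
Hence $\liminf\|X_t\|^2\le3Tr^2/\kappa$ a.s. Also $V(X_t)$ converges, because $Y_t$ converges and $\alpha_t\barH_t(X_t)\to0$. By Lemma~\ref{t:graf}(i),
\[
\limsup\|X_t\|^2\le\lim V(X_t)\le\liminf\|X_t\|^2+r^2 .
\]

\emph{Proof of (iii).} Now $\beta_t=\alpha^2$. Iterating \eqref{e:drift} gives
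\[
\E[Y_{t+T}]\le(1+C\alpha^2)\E[Y_t]-\frac\delta2\alpha\sum_{s=0}^{T-1}\E[e_{t+s}^2].
\]
By \eqref{e:Y} and \eqref{e:PE}, the right side is at most $(1-c\alpha+C\alpha^2)\E[Y_t]+C\alpha$, for some $c>0$ independent of $\alpha$. The claim follows on taking $\alpha_*$ small.
\end{proof}

\subsection{Controlled Markov noise}\label{s:ode}

Let $\sX$ and $\sU$ be finite, and let $(\Phi_t,U_t)$ be an adapted process with
\[
\Prob\{\Phi_{t+1}=z'\mid\cF_t\}=P_{U_t}(\Phi_t,z').
\]
The transition matrices $P_u$ are arbitrary, and so is the control $\{U_t\}$. Suppose that $M_{t+1}=m(\Phi_t)$ and $\Pi_{t+1}=\Pi(\Phi_t)$, where $\Pi(z)m(z)=m(z)$ for every $z$.

An \emph{occupation measure} is a probability $\mu$ on $\sX\times\sU$ such that
\[
\sum_u\mu(z',u)=\sum_{z,u}\mu(z,u)P_u(z,z'),\qquad z'\in\sX .
\]
These measures are the steady states of stationary policies, and they form a polytope. Let $\barM_\mu$ and $\barPi_\mu$ be the means of $m$ and $\Pi$ under $\mu$. Each $\mu$ has an averaged ODE,
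\begin{equation}\label{e:ODE}
\frac{d}{dt}x_t=-\barM_\mu x_t .
\end{equation}
The kernel of $\barPi_\mu$ consists of the directions that $\mu$ does not excite. The criterion below asks that $\|x_t\|^2$ have a negative derivative outside this kernel. None of the ODEs has to be asymptotically stable.

\begin{theorem}\label{t:ode}
The following are equivalent:
\begin{description}
\item[(i)] For each extreme occupation measure $\mu$, we have $x^T\barM_\mu x>0$ whenever $\barPi_\mu x\ne0$.
\item[(ii)] Condition (L2) holds, with the same constants, for every control and every initial distribution.
\end{description}
Consequently, under (i) and (L1), Theorem~\ref{t:main} applies uniformly over all controls.
\end{theorem}

\begin{proof}
Write $c_x(z)=-2x^Tm(z)x+\delta\|\Pi(z)x\|^2$. Assume (ii), and run the chain in the steady state $\mu$. Summing \eqref{e:poisson} over $n$ steps gives $n\mu(c_x)\le2b\|x\|^2$. Hence $\mu(c_x)\le0$, which implies (i).

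Assume (i). If $\barPi_\mu x=0$, then $\Pi(z)x=0$ for $\mu$-almost every $z$, and so $x^T\barM_\mu x=0$. For extreme $\mu$, the quadratic forms $x^T\barM_\mu x$ and $x^T\barPi_\mu x$ are therefore nonnegative and have the same kernel. There are finitely many extreme points, so we can choose $\delta>0$ with $\mu(c_x)\le0$ for all $x$ and all occupation measures $\mu$. By Farkas' lemma, this is the condition for solvability of
\[
c_x(z)+P_uh\,(z)\le h(z),\qquad z\in\sX,\ u\in\sU .
\]
Adding a constant makes a solution nonnegative. The pointwise infimum $h_x$ of all nonnegative solutions is again a solution, and $h_0=0$.

We use Hoffman's bound \cite{hof}: for any matrix $A$ there is a constant $C$ such that, whenever $\{h:Ah\ge c\}$ is nonempty, its distance from any point $g$ is at most $C\|(c-Ag)_+\|$. It shows that the system for $c_y$ has a nonnegative solution within distance $C\|c_x-c_y\|$ of $h_x$. Thus $h_y\le h_x+C\|c_x-c_y\|$. By symmetry,
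\[
|h_x(z)-h_y(z)|\le C'(\|x\|+\|y\|)\|x-y\| .
\]
So (L2) holds with $H_t(x)=h_x(\Phi_t)$.
\end{proof}

\subsection{An illustrative example}\label{s:LMS}

The LMS error recursion with unit regressors $\phi_t$ and noise $|n_t|\le1$ is
\[
X_{t+1}=X_t+\alpha_t\phi_t(n_t-\phi_t^TX_t).
\]
Here $M_{t+1}=\Pi_{t+1}=\phi_t\phi_t^T$, and (L2) holds with $H_t=0$ and $\delta=2$. If the regressors come from a finite set, Theorem~\ref{t:main} gives boundedness in whatever order they are presented. This special case is of the same type as the results of \cite{mes,bautun}.

Finiteness cannot be dropped. Take $k=2$, $\|X_0\|\ge1/2$ and $n_t=1$, and choose $\phi_t$ so that $\phi_t^TX_t=1/2$. Then $\|X_{t+1}\|^2\ge\|X_t\|^2+\alpha_t/2$, so $\|X_t\|\to\infty$ whenever $\sum\alpha_t=\infty$. This is the parameter drift known in adaptive filtering \cite{set}.

\section{Nonlinear models}\label{s:nonlinear}

This section concerns the Q-learning recursion \eqref{e:Q}, with deterministic $\theta_0$. The environment is arbitrary. We are given $\sigma$-fields
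\[
\cG_0\subset\cF_0\subset\cG_1\subset\cF_1\subset\cdots,
\]
such that $\Phi_t$ and $R_t$ are $\cG_t$-measurable and $U_t$ is $\cF_t$-measurable. Thus $\cG_t$ is the history just before the action at time $t$ is drawn. No Markov property is assumed, so the model covers partial observations, other learning agents, and adversaries who see $\theta_t$.

The basis may depend measurably on $\theta$. We write
\[
Q^\theta(z,u)=\theta^T\psi^\theta(z,u),\qquad\zeta_t=\psi^{\theta_t}(\Phi_t,U_t).
\]
The rewards satisfy $|R_t|\le\bar r$ throughout. The other conditions are:
\begin{description}
\item[(N1)] For some $\ell<\infty$, we have $\|\psi^\theta(z,u)\|\le\ell$, and each map $\theta\mapsto Q^\theta(z,u)$ is Lipschitz with constant $\ell$.
\item[(N2)] The vectors $\psi^\theta(z,u)$ belong to a finite set $F\subset\R^k$.
\item[(N3)] There are $p\in(0,1]$ and $B\ge0$ such that, for all $t$,
\[
\Prob\bigl\{Q^{\theta_t}(\Phi_t,U_t)\ge\barQ^{\theta_t}(\Phi_t)-B\mid\cG_t\bigr\}\ge p .
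\]
\end{description}

When $\sX$ is finite, (N1) and (N2) hold for every linear basis. They also hold for a ReLU network with one hidden layer of any width and fixed output weights, with $\psi^\theta=\nabla_\theta Q^\theta$.

The $\eps$-greedy rule satisfies (N3) with $B=0$ and $p$ as in \eqref{e:p}, however ties are broken. The same is true if its exploration rate varies but never exceeds $\eps$. The Boltzmann rule with temperature at most $\tau$ satisfies (N3) with $p=1-|\sU|e^{-B/\tau}$ for all large $B$. For this rule $p$ can therefore be taken as close to $1$ as we wish.

\subsection{The stability threshold}

\begin{theorem}\label{t:Qstable}
Suppose that (N1) and (N2) hold.
\begin{description}
\item[(i)] If (N3) holds with $p\ge\gamma^2$, and $\sum\alpha_t^2<\infty$, then for every $n\ge1$,
\[
\E\Bigl[\sup_{t\ge0}\|\theta_t\|^n\Bigr]\le b_n(1+\|\theta_0\|)^n .
\]
The constant $b_n<\infty$ depends only on $n$, $F$, $\ell$, $\gamma$, $\bar r$, $B$ and the gains.
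\item[(ii)] Suppose that (N3) holds with $p\ge\gamma^2$, that the environment is a finite communicating Markov decision process, that the basis is linear and spans $\R^k$, and that the conditional probability of each action is bounded away from zero. Then (PE) holds, and $\theta_t$ obeys the ultimate bounds of Theorem~\ref{t:main}(ii) and (iii) for the gains specified there.
\item[(iii)] For SARSA, in which $\barQ^{\theta_t}(\Phi_{t+1})$ is replaced by $Q^{\theta_t}(\Phi_{t+1},U_{t+1})$, statement (i) holds without (N3).
\end{description}
\end{theorem}

\begin{proof}
We put \eqref{e:Q} in the form \eqref{e:lin} and verify (L1) and (L2).

\emph{Condition (L1).} Fix $t$. Let $\nu$ be the conditional law of $\zeta_{t+1}$, given $\cG_{t+1}$ and given that the event in (N3) occurs at time $t+1$. Let $\bar\zeta$ be its mean. Since $\theta_{t+1}$ is $\cG_{t+1}$-measurable,
\[
0\le\barQ^{\theta_{t+1}}(\Phi_{t+1})-\bar\zeta^T\theta_{t+1}\le B .
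\]
By (N1), and since $|D_{t+1}|\le\bar r+2\ell\|\theta_t\|$,
\begin{equation}\label{e:target}
|\barQ^{\theta_t}(\Phi_{t+1})-\bar\zeta^T\theta_t|\le B+2\ell\|\theta_{t+1}-\theta_t\|\le B+2\ell^2\alpha_t(\bar r+2\ell\|\theta_t\|).
\end{equation}
Now $X_t=\theta_t$ satisfies \eqref{e:lin} with
\begin{align*}
M_{t+1}&=\zeta_t(\zeta_t-\gamma\bar\zeta)^T,\\
W_{t+1}&=\zeta_t\bigl[R_{t+1}+\gamma\barQ^{\theta_t}(\Phi_{t+1})-\gamma\bar\zeta^T\theta_t\bigr].
\end{align*}
Let $\Pi_{t+1}$ be the projection onto the span of $\zeta_t$. Then (L1) follows from (N2) and \eqref{e:target}.

\emph{Condition (L2).} Fix $x\in\R^k$. Write $v(\zeta)=\zeta^Tx$, $q=v(\zeta_t)$ and $q'=v(\zeta_{t+1})$. Because $p\ge\gamma^2$, the conditional law of $\zeta_{t+1}$ given $\cG_{t+1}$ has the form $\gamma^2\nu+\nu'$, with $\nu'$ a nonnegative measure. Integrate the identity
\[
2q(\gamma v-q)=\gamma^2v^2-q^2-(\gamma v-q)^2
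\]
against $\nu$. This gives
\begin{equation}\label{e:telescope}
-2x^TM_{t+1}x=\E[q'^2\mid\cG_{t+1}]-q^2-\Delta,
\end{equation}
where
\[
\Delta=\nu\bigl((\gamma v-q)^2\bigr)+\nu'(v^2)\ge0 .
\]

This is Poisson's inequality with $\delta=0$. To obtain $\delta>0$, even in the critical case $p=\gamma^2$, we use the finiteness of $F$ again. Let $N=|F|$, and define
\[
G(s)=\sum_{\zeta\in F}\min\{s^2,(\zeta^Tx)^2\},\qquad s\in\R .
\]
For any $s\in\R$, with $e=\gamma s-q$,
\begin{align*}
\gamma^2G(s)&\le\sum_{\zeta\in F}\min\{q^2,\gamma^2(\zeta^Tx)^2\}+N|\gamma^2s^2-q^2|\\
&\le G(q)-(1-\gamma^2)q^2+N(2|q||e|+e^2)\\
&\le G(q)-\tfrac12(1-\gamma^2)q^2+K_0e^2,\qquad K_0=\frac{3N^2}{1-\gamma^2}.
\end{align*}
The negative term in the second line comes from the summand $\zeta=\zeta_t$. Integrate this bound against $\nu$, and the bound $G(s)\le K_0s^2$ against $\nu'$:
\begin{equation}\label{e:G}
\E[G(q')\mid\cG_{t+1}]\le G(q)-\tfrac12(1-\gamma^2)q^2+K_0\Delta .
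\end{equation}
Define
\[
H_t(x)=\frac1{K_0}\sum_{\zeta\in F}\min\{(\zeta_t^Tx)^2,(\zeta^Tx)^2\}-(\zeta_t^Tx)^2 .
\]
This function has the regularity required in (L2). When \eqref{e:G} is divided by $K_0$ and added to \eqref{e:telescope}, the terms in $\Delta$ cancel, leaving
\[
\E[H_{t+1}(x)-2x^TM_{t+1}x\mid\cG_{t+1}]\le H_t(x)-\frac{1-\gamma^2}{2K_0}\,q^2 .
\]
Finally, $q^2=\|\zeta_t\|^2\|\Pi_{t+1}x\|^2$, and the nonzero elements of $F$ are bounded away from zero. Conditioning on $\cF_t$ gives (L2). Part (i) now follows from Theorem~\ref{t:main}.

In the setting of (ii), given $\cF_t$, each pair $(z,u)$ is visited by time $t+|\sX|$ with probability bounded away from zero. The vectors $\psi(z,u)$ span $\R^k$, so (PE) holds with $T=|\sX|+1$.

For (iii), repeat the argument with $\cF_{t+1}$ in place of $\cG_{t+1}$, and with $\nu$ the point mass at $\zeta_{t+1}$. Then \eqref{e:target} holds for the SARSA target with $B=0$, and $\nu'=(1-\gamma^2)\nu$.
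\end{proof}

The condition $p\ge\gamma^2$ cannot be weakened, even with a single parameter.

\begin{theorem}\label{t:Qdiverge}
Let $|\sU|\ge2$ and $\eps\in(0,1]$, and suppose that $p$ in \eqref{e:p} satisfies $p<\gamma^2$. For every integer $N>\gamma/(\gamma-\sqrt p)$, there is a communicating Markov decision process with $N$ states, and a basis with $k=1$, with the following property. For any gains with $\sum\alpha_t=\infty$, constant gains included, $\eps$-greedy Q-learning satisfies $\theta_t\to\infty$ a.s.\ in each of two cases:
\begin{description}
\item[(i)] All rewards equal $1$, and $\theta_0$ is arbitrary.
\item[(ii)] All rewards equal $0$, so that the basis represents the optimal values exactly, and $\theta_0>0$.
\end{description}
\end{theorem}

\begin{proof}
The states $1,\dots,N$ form a ladder. Action $1$ moves a state $i<N$ to $i+1$. Every other state--action pair leads to state $1$. For a constant $c\in(0,1/2]$ chosen below, let
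\[
\psi(i,1)=c\,p^{(N-i)/2},\qquad\psi(i,u)=0\quad\text{for }u\ne1 .
\]
If $\theta_t>0$, then action $1$ is the unique maximizer in every state, and
\[
\theta_{t+1}\ge(1+c^2\alpha_tg_t)\theta_t,\qquad g_t=c^{-2}\zeta_t[\gamma\psi(\Phi_{t+1},1)-\zeta_t]\in[-1,1].
\]
So once $\theta_t$ is positive it stays positive. From then on action $1$ is played with probability $p$, and the state is an irreducible Markov chain with invariant law $\pi(i)=\pi(1)p^{i-1}$. The steady-state mean $\bar g$ of $g_t$ does not depend on $c$, and
\begin{align*}
\bar g&\ge\sum_{i=1}^{N-1}\pi(1)p^{i}\,p^{N-i}\Bigl(\frac\gamma{\sqrt p}-1\Bigr)-\pi(1)p^N\\
&=\pi(1)p^N\Bigl[(N-1)\frac\gamma{\sqrt p}-N\Bigr]>0 .
\end{align*}
Choose $c$ with $c^2<\bar g$. Since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$,
\[
\log\theta_{t+1}-\log\theta_t\ge c^2\alpha_t(g_t-c^2).
\]
The Ces\`aro averages of $g_t$ converge a.s.\ to $\bar g$. By summation by parts, so do the averages weighted by the nonincreasing, nonsummable sequence $\alpha_t$. Hence $\log\theta_t\to\infty$, which proves (ii).

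For (i), it remains to show that $\theta_t$ becomes positive. While $\theta_t\le0$ we have $\barQ^{\theta_t}\equiv0$ and $D_{t+1}\ge1$, so $\theta_{t+1}\ge\theta_t+\alpha_t\zeta_t$. Action $1$ always has conditional probability at least $\eps/|\sU|$. The conditional Borel--Cantelli lemma gives $\sum\alpha_t\zeta_t=\infty$ a.s., and so $\theta_t>0$ after a finite time.
\end{proof}

Theorems~\ref{t:Qstable} and~\ref{t:Qdiverge} together establish the threshold \eqref{e:threshold}. Ordinary parameter values lie on both sides of it. With two actions and $\gamma=0.99$, Q-learning is always stable for $\eps\le0.0398$. For $\eps=0.1$ it diverges on a ladder of $65$ states.

\subsection{Second-order statistics}

Without (N2) the parameters may drift, as in Section~\ref{s:LMS}. The values $q_t=Q^{\theta_t}(\Phi_t,U_t)$ can still be controlled. The argument is a telescoping sum along the trajectory, of the kind used for on-policy prediction in \cite{schwar}. Define the \emph{effective discount factor}
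\[
\xi_a=\gamma\sqrt{\frac1p+\frac{a^2}{1-a}},\qquad0\le a<1 .
\]
If $p>\gamma^2$, then $\xi_a<1$ on an interval of values of $a$ that depends only on $p$ and $\gamma$.

\begin{theorem}\label{t:second}
Suppose that (N1) and (N3) hold, and that the gain is a constant $\alpha$ with $a=\alpha\ell^2<1$ and $\xi_a<1$.
\begin{description}
\item[(i)] For every $n\ge1$,
\[
\frac1n\sum_{t=0}^{n-1}\E[q_t^2]\le\Bigl(\frac{\bar r+\gamma B}{1-\xi_a}\Bigr)^2+\frac{\|\theta_0\|^2}{\alpha(1-\xi_a)n}.
\]
\item[(ii)] If also $\sum_{s=0}^{T-1}\E[\zeta_{t+s}\zeta_{t+s}^T\mid\cF_t]\ge\kappa I$ for some $T\ge1$, some $\kappa>0$ and all $t$, then $\sup_t\E[\|\theta_t\|^2]<\infty$.
\end{description}
\end{theorem}

The true values are bounded by $\bar r/(1-\gamma)$. For the $\eps$-greedy rule, as $\alpha\to0$, part (i) gives the root-mean-square bound $\bar r/(1-\gamma/\sqrt p)$. It involves neither the dimension, nor the conditioning of the basis, nor a mixing time.

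\begin{proof}
Write $\xi=\xi_a$, $r_0=\bar r+\gamma B$ and $J_t=\|\theta_t\|^2$. From \eqref{e:Q} and (N1),
\begin{equation}\label{e:three}
\begin{gathered}
J_{t+1}\le J_t+\alpha(2q_tD_{t+1}+aD_{t+1}^2),\qquad\alpha q_t^2\le aJ_t,\\
|\barQ^{\theta_{t+1}}(\Phi_{t+1})-\barQ^{\theta_t}(\Phi_{t+1})|\le a|D_{t+1}| .
\end{gathered}
\end{equation}
Let $v_t=(|\barQ^{\theta_t}(\Phi_t)|-B)_+$. By (N3), $p\,\E[v_t^2]\le\E[q_t^2]$. The last bound in \eqref{e:three} and the Cauchy--Schwarz inequality give
\[
|q_t+D_{t+1}|\le r_0+\gamma v_{t+1}+\gamma a|D_{t+1}|\le r_0+\xi\sqrt{pv_{t+1}^2+(1-a)D_{t+1}^2}.
\]
By convexity of the square,
\[
(q_t+D_{t+1})^2\le\frac{r_0^2}{1-\xi}+\xi\bigl[pv_{t+1}^2+(1-a)D_{t+1}^2\bigr].
\]
Insert this in the first bound of \eqref{e:three}, using the identity
\[
2qD+aD^2=(q+D)^2-q^2-(1-a)D^2 .
\]
With $y_t=\E[J_t-\alpha\xi q_t^2]$, the result is
\begin{equation}\label{e:energy}
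y_{t+1}\le y_t+\frac{\alpha r_0^2}{1-\xi}-\alpha(1-\xi)\,\E\bigl[q_t^2+(1-a)D_{t+1}^2\bigr].
\end{equation}
Since $0\le(1-a)\E[J_t]\le y_t\le\E[J_t]$, summing \eqref{e:energy} proves (i).

For (ii), observe that $|\zeta_{t+s}^T\theta_t|\le|q_{t+s}|+a\sum_{j=1}^{s}|D_{t+j}|$. Hence, for a constant $C$ independent of $t$,
\[
y_t\le\E[\|\theta_t\|^2]\le C\sum_{s=0}^{T-1}\E\bigl[q_{t+s}^2+(1-a)D_{t+s+1}^2\bigr].
\]
Summing \eqref{e:energy} over $T$ steps now gives $y_{t+T}\le(1-c)y_t+C'$, for some $c\in(0,1)$ and $C'<\infty$. So $y_t$ is bounded.
\end{proof}

Our last result carries the bound in (i) over to networks in which all layers are trained. For an integer $d\ge2$, we replace (N1) by:
\begin{description}
\item[(N1$'$)] For every $\rho>0$, on the ball $\|\theta\|\le\rho$ we have $\|\psi^\theta(z,u)\|\le\ell\rho^{d-1}$, and $\theta\mapsto Q^\theta(z,u)$ is Lipschitz with constant $\ell\rho^{d-1}$.
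\end{description}
Consider a ReLU network with $d$ layers, bounded inputs, and biases in the first layer only. It is positively homogeneous of degree $d$ in $\theta$. By Euler's identity, $Q^\theta=\theta^T\psi^\theta$ with $\psi^\theta=d^{-1}\nabla_\theta Q^\theta$, the gradient being computed by backpropagation, and (N1$'$) holds. Euler's identity was used in this way for the on-policy ODE in \cite{brabru}. The conclusion below concerns the values only, and we do not assert that the weights are bounded.

\begin{theorem}\label{t:deep}
Suppose that (N1$'$) holds, and that (N3) holds with $p>\gamma^2$. Run \eqref{e:Q} with the normalized gain $\alpha_t=\alpha(1+\|\theta_t\|^2)^{1-d}$. There is a constant $c$, depending only on $d$, $\ell$ and $\bar r$, such that for all sufficiently small $\alpha>0$ we have $\xi_{c\alpha}<1$ and, for every $\theta_0$,
\[
\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\E[q_t^2]\le\Bigl(\frac{\bar r+\gamma B}{1-\xi_{c\alpha}}\Bigr)^2 .
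\]
\end{theorem}

\begin{proof}
Take $\alpha\le1$, and let $C$ denote constants that depend only on $d$, $\ell$ and $\bar r$. Define $J(\theta)=d^{-1}(1+\|\theta\|^2)^d$ and $J_t=J(\theta_t)$. Fix $t$, and write $s=1+\|\theta_t\|^2$ and $h=\theta_{t+1}-\theta_t$. Then $|D_{t+1}|\le Cs^{d/2}$, so
\[
\|h\|\le\alpha\ell s^{(1-d)/2}|D_{t+1}|\le Cs^{1/2}.
\]
The segment from $\theta_t$ to $\theta_{t+1}$ therefore lies in a ball of radius $Cs^{1/2}$ about the origin. On this ball $\|\nabla^2J\|\le Cs^{d-1}$, and $\barQ^\theta$ is Lipschitz in $\theta$ with constant $Cs^{(d-1)/2}$. Moreover,
\[
\nabla J(\theta_t)^Th=2s^{d-1}\theta_t^Th=2\alpha q_tD_{t+1},\qquad q_t^2\le d\ell^2J_t .
\]
By Taylor's formula, the three bounds \eqref{e:three} hold with $a=c\alpha$, for a suitable $c$. The proof of Theorem~\ref{t:second}(i) used only these bounds and (N3), so it applies with $J_0$ in place of $\|\theta_0\|^2$.
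\end{proof}

\end{document}
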